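\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\NC}{\mathrm{NC}^1}
\newcommand{\LOG}{\mathrm L}
\newcommand{\DCFL}{\mathrm{LOGDCFL}}
\newcommand{\PT}{\mathrm P}
\newcommand{\PSP}{\mathrm{PSPACE}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\C}{\mathrm C}
\newcommand{\BC}{\mathrm{BC}^-}
\newcommand{\case}{\mathrm{case}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ct}[1]{\langle #1\rangle}

\title{A classification of linear safe recursion,\\ from $\mathrm{TC}^0$ to PSPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

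\begin{document}

\maketitle

\begin{abstract}
Safe recursion on notation characterizes polynomial time, and its nested form
characterizes exponential time. We determine what both schemes compute when
safe values cannot be copied, for every choice of conditionals that inspect
the last bits of a value. Only two numbers matter: how many branches a
conditional has, and in how many of them the tested value remains available.
Unnested recursion gives exactly $\TC$, $\NC$, $\LOG$ or $\DCFL$, and nested
recursion gives exactly $\PT$ or $\PSP$. In particular, the algebra $\BC$ of
Murawski and Ong is uniform $\TC$.
\end{abstract}

\section*{Introduction}

A function algebra describes a complexity class by initial functions and
recursion schemes. The basic problem of the subject is to tell from the schemes
which class results. Cobham \cite{cob} obtained the polytime functions by
recursion on notation under an explicit bound. Bellantoni and Cook \cite{bc}
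removed the bound by dividing the arguments of a function $f(\vec x;\vec a)$
into \emph{normal} ones $\vec x$, which may control a recursion, and
\emph{safe} ones $\vec a$, which may receive its value. Arai and Eguchi
\cite{ae} then allowed recursive calls to be nested in safe positions, as in
$f(yi;a)=f(y;f(y;a))$. In the two resulting algebras $\B$ and $\N$, the
functions without safe arguments are those computable in polynomial time and in
exponential time, respectively.

Other classes have usually been reached one at a time, each by a scheme
designed for it. Examples are unary safe recursion for logarithmic space
\cite{bel}, divide-and-conquer recursion for $\NC$ \cite{bloch}, and parameter
substitution for $\PSP$ \cite{lm}. Small circuit classes also have algebras
based on concatenation recursion and bounded recursion \cite{clote}, and on
discrete differential equations \cite{adl}.

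Linear logic suggests a different approach: keep the scheme, and forbid the
copying of safe values, cf.\ Hofmann \cite{hof}. Murawski and Ong \cite{mo}
introduced the subalgebra $\BC$ of $\B$ in which each safe variable is used at
most once, and interpreted it in light affine logic. To recover polynomial time
they added a definition by cases and a restricted recursion on safe arguments.
Neergaard \cite{nee} showed that the functions of $\BC$ are computable in
logarithmic space, and that adding a course-of-values recursion gives all such
functions. To our knowledge, the exact power of $\BC$, of its extension by
cases alone, and of nested recursion without copying has remained undetermined.

We settle these three questions by one classification. A conditional inspects a
fixed number of final bits of a safe value and selects one of $m$ branches. In
$k$ of the branches the value may be used again, and in the others it is lost.
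The relations definable with such a conditional are as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & safe recursion & safe nested recursion\\
\hline
$k=0$, $m\le4$ & $\TC$ & $\PT$\\
$k=0$, $m\ge5$ & $\NC$ & $\PT$\\
$k=1$ & $\LOG$ & $\PSP$\\
$k\ge2$ & $\DCFL$ & $\PSP$\\
\hline
copying allowed & $\PT$ \cite{bc} & $\EXP$ \cite{ae}
\end{tabular}
\end{center}
No explicit bound occurs in any of these algebras. We know of no earlier
bound-free function algebra for $\DCFL$. The closest result that we know
concerns cons-free programs with an explicit bound on the running time
\cite{bks}.

Several ideas in the proofs come from elsewhere. The threshold at five branches
is Barrington's \cite{bar}, and it also underlies Clote's recursion with a
constant bound \cite{clote}. The encoding of a circuit into an exponentially
long word in Theorem \ref{lowP} adapts the constructions of Karloff and Ruzzo
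\cite{kr} and Lifshits and Lohrey \cite{ll}. The proof of Theorem \ref{lowPS}
is in the spirit of the $\PSP$-hardness proofs for compressed words in
\cite{loh,bflw}. Theorem \ref{upPS} uses the classical device of evaluating the
heaviest argument first \cite{ers}.

\medskip\noindent\textbf{Notations.}
Values are natural numbers. We put $S_i(a)=2a+i$, also written $ai$, and
$P(a)=\lfloor a/2\rfloor$. The binary length of $x$ is $|x|$, bit $0$ is the
least significant bit, and $1^n$ denotes $2^n-1$. A function is
\emph{polynomially bounded} if the length of its value is bounded by a
polynomial in the lengths of its arguments. For a class $\C$ of relations,
$\F_\C$ consists of the polynomially bounded $f$ for which the relation ``bit
$|z|$ of $f(\vec x)$ is $1$'' belongs to $\C$. We write $\F^*_{\PSP}$ for the
functions computable in polynomial work space with a write-only output tape;
their values may be exponentially long. The classes $\TC$ and $\NC$ are
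DLOGTIME-uniform.

We use the following known facts.
\begin{description}
\item[(F1)] A relation is in $\TC$ iff it is defined by a first-order formula
with majority quantifiers. Here the variables range over positions below a
polynomial in the input length, and the atomic formulas speak of the bits and
lengths of the inputs and of $<,+,\times$ on positions \cite{bis,imm}.
\item[(F2)] For every relation $R$ in $\NC$, some function in $\F_{\TC}$ maps
$\vec x$ to a list of permutations of $\{1,\dots,5\}$ whose product fixes $1$
iff $R(\vec x)$ holds \cite{bar,bis}. For fixed $m$, the product of a list of
self-maps of $\{1,\dots,m\}$ is computable in $\NC$. If $m\le4$ it is
computable in $\TC$, since then every group in this monoid is solvable
\cite{bt,stt}.
\item[(F3)] $\DCFL$ is the class of relations decided in polynomial time by
deterministic logspace machines with an auxiliary pushdown \cite{sud}. It is
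contained in $\PT$ and in $\mathrm{DSPACE}(\log^2n)$ \cite{lsh}.
\end{description}
For $\C=\TC,\NC,\LOG,\DCFL$, the class $\F_\C$ is closed under composition and
under listing the values of a function at polynomially many arguments. In the
last case, a machine computes each bit that it needs above a marker on its
pushdown, and then erases down to the marker.

\medskip\noindent\textbf{Remark.}
We do not prove any new separation of complexity classes. Also, for nested
recursion with $k\le1$ we characterize only the polynomially bounded functions.
In all other cases we characterize all functions without safe arguments.

\section{Linear safe recursion and classes $\B(\Gamma)$, $\N(\Gamma)$}

\begin{df}[Conditionals]\normalfont
A \emph{conditional} is a pair $\gamma=(\theta,K)$. Here $\theta$ maps
$\{0,\dots,2^d-1\}$ onto $\{1,\dots,m\}$ for some $d\ge1$ and $m\ge2$, and
$K\subseteq\{1,\dots,m\}$ is the set of \emph{keeping} branches. We write
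$\theta(a)$ for $\theta(a\bmod2^d)$. The \emph{parity} conditional has $d=1$,
$\theta(0)=1$, $\theta(1)=2$ and $K=\emptyset$.

Throughout, $\Gamma$ is a set of conditionals containing the parity
conditional. The suprema of $m$ and of the size of $K$ over $\Gamma$ are
denoted by $m(\Gamma)$ and $k(\Gamma)$.
\end{df}

The next two definitions are to be read as one simultaneous induction.

\begin{df}[Linear terms]\normalfont
A \emph{normal expression} is a normal variable, or $h(\vec u;)$ where
$\vec u$ are normal expressions and $h\in\B(\Gamma)$ has no safe arguments.
\emph{Linear terms} are formed as follows.
\begin{enumerate}
\item $0$ and the safe variables are linear terms.
\item If $t$ is a linear term, so are $S_0(t)$, $S_1(t)$ and $P(t)$.
\item Let $g$ be a previously defined function, $\vec u$ normal expressions,
and $t_1,\dots,t_l$ linear terms no two of which share a free safe variable.
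Then $g(\vec u;t_1,\dots,t_l)$ is a linear term.
\item Let $\gamma=(\theta,K)\in\Gamma$, and let $t_0,\dots,t_m$ be linear
terms. Suppose that $t_0$ shares no free safe variable with any other $t_i$,
and that the safe variable $a$ is free only in terms $t_i$ with $i\in K$. Then
\[
 \case_\gamma(t_0;a;t_1,\dots,t_m)
\]
is a linear term, in which $a$ is bound. If $t_0$ has the value $b$, then this
term has the value of $t_{\theta(b)}$ at $a=b$.
\end{enumerate}
A term is \emph{closed} if it has no free safe variable.
\end{df}

A variable need not be used at all. Different branches may share variables,
since only one branch is taken.

\begin{df}[Linear safe recursion on notation]\normalfont
$\B(\Gamma)$ is the smallest class closed under explicit definitions
$f(\vec x;\vec a)=t$ by linear terms and under the scheme
\[
 f(0,\vec x;\vec a)=g(\vec x;\vec a),\qquad
 f(yi,\vec x;\vec a)=h_i(y,\vec x;f(y,\vec x;\vec a))\quad(yi\ne0).
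\]
\end{df}

Take the parity conditional alone, and forbid its two branches to share safe
variables. Then a case term is a composition with the initial function
$C(;a,b,c)$ of $\B$, and we obtain the algebra $\BC$ of \cite{mo}.

\begin{df}[Linear safe nested recursion on notation]\normalfont
The \emph{type} of $\vec y=(y_1,\dots,y_r)$ tells for each $j$ whether $y_j$ is
zero, odd, or even and nonzero. $\N(\Gamma)$ is the smallest class containing
$\B(\Gamma)$ and closed under the following scheme. For each type there is an
equation
\[
 f(\vec y,\vec x;\vec a)=t
\]
with a linear term $t$. Besides previously defined functions, $t$ may contain
any number of recursive calls, nested in any way, of the form
\[
 f(y_1,\dots,y_{j-1},P(y_j),v_{j+1},\dots,v_r,\vec x;t_1,\dots,t_l).
\]
Here $y_j\ne0$ according to the type, and each $v_i$ is one of
$y_1,\dots,y_r$, $P(y_1),\dots,P(y_r)$. The case $r=0$ is explicit definition.
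\end{df}

These are the predecessors of \cite{ae}. As suggested there, normal positions
receive only functions of the unnested algebra, because nested recursion
produces exponentially long values. For an algebra $\mathcal A$, let
$\mathcal A_{normal}$ be the set of its functions without safe arguments.

\begin{exam}\label{ex}\normalfont
The following constructions are used throughout.
\begin{enumerate}
\item The equations $f(0;)=0$ and $f(yi;)=S_i(f(y;))$ define the identity.
Hence every normal expression can serve as a closed term.
\item (Loops) Given $\varphi(y,\vec x;a)$, put
\[
 f(0,\vec x;a)=a,\qquad f(yi,\vec x;a)=\varphi(y,\vec x;f(y,\vec x;a)).
\]
Then $f(1^N,\vec x;\cdot)$ applies the maps $\varphi(1^c,\vec x;\cdot)$ in
rounds $c=0,\dots,N-1$. If $\varphi$ ignores $y$, then $f(z,\vec x;\cdot)$
applies it $|z|$ times. In particular, for a bit $z$ it applies $\varphi$ just
when $z=1$.
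\item (Powers) Given $\varphi(\vec x;a)$, nested recursion defines
\begin{align*}
 f(0,\vec x;a)&=a,\\
 f(y0,\vec x;a)&=f(y,\vec x;f(y,\vec x;a))\qquad(y\ne0),\\
 f(y1,\vec x;a)&=\varphi(\vec x;f(y,\vec x;f(y,\vec x;a))).
\end{align*}
Then $f(u,\vec x;\cdot)$ is the $u$-fold iterate $\varphi^u$, with $u$ given in
binary.
\end{enumerate}
\end{exam}

We can now state the results.

\begin{thm}\label{mainB}
$\BC_{normal}=\F_{\TC}$. Moreover, for every $\Gamma$,
\[
 \B(\Gamma)_{normal}=
 \begin{cases}
 \F_{\TC}&\text{if $k(\Gamma)=0$ and $m(\Gamma)\le4$,}\\
 \F_{\NC}&\text{if $k(\Gamma)=0$ and $m(\Gamma)\ge5$,}\\
 \F_{\LOG}&\text{if $k(\Gamma)=1$,}\\
 \F_{\DCFL}&\text{if $k(\Gamma)\ge2$.}
 \end{cases}
\]
\end{thm}

\begin{thm}\label{mainN}
The polynomially bounded functions in $\N(\Gamma)_{normal}$ form exactly
$\F_\PT$ if $k(\Gamma)=0$, and exactly $\F_{\PSP}$ if $k(\Gamma)\ge1$. If
$k(\Gamma)\ge2$, then $\N(\Gamma)_{normal}=\F^*_{\PSP}$.
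\end{thm}

\begin{col}
$\BC$ defines all logspace functions iff $\TC=\LOG$. If $k(\Gamma)\ge1$, then
$\N(\Gamma)$ defines strictly more relations than $\B(\Gamma)$.
\end{col}

The second assertion of the corollary uses (F3) and the space hierarchy
theorem. Sections \ref{s2} and \ref{s3} show that the algebras contain the
stated classes, and Sections \ref{s4} and \ref{s5} show the converse.

\section{Functions of the small classes belong to $\B(\Gamma)$}\label{s2}

We begin with $\TC$, which supplies all the bookkeeping needed later.

\begin{lem}\label{tc}
$\F_{\TC}\subseteq\BC_{normal}$.
\end{lem}
\begin{proof}
Represent a position $i$ by $1^i$. Loops over $S_1$ define $1^{|x|}$ and
$1^{i+j}$, and a further loop defines $1^{ij}$. A loop over $P$ defines
$\lfloor x/2^i\rfloor$. Its parity is bit $i$ of $x$, and for $x=1^j$ it tells
whether $i<j$. The Boolean connectives come from $C$. All these functions have
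only normal arguments, so they can be composed freely.

Suppose that a formula $\psi(i)$ has its characteristic function in
$\BC_{normal}$. Start with $0$, and in round $i<N$ apply $S_1$ just when
$\psi(i)$ holds, as in Example \ref{ex}.2. The result is $1^c$, where $c$ is
the number of $i<N$ satisfying $\psi$. Comparing $c$ with $0$ and $N$, and $2c$
with $N$, gives the existential, universal and majority quantifiers. By (F1),
every relation in $\TC$ has its characteristic function in $\BC_{normal}$.

Let $f\in\F_{\TC}$, and let $N$ be a polynomial bound on $|f(\vec x)|$. Start
with $0$. In round $i<N$ apply $S_0$, and then apply $S_1\circ P$ just when bit
$N-1-i$ of $f(\vec x)$ is $1$. The result is $f(\vec x)$.
\end{proof}

\begin{lem}\label{bits}
Let $\mathcal A$ be $\B(\Gamma)$ or $\N(\Gamma)$. If $\mathcal A_{normal}$
contains the characteristic functions of all relations in $\C$, then it
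contains $\F_\C$.
\end{lem}
\begin{proof}
Use the last loop of the previous proof. In each round, a parity case on the
closed term for the required bit chooses between $S_0(a)$ and $S_1(a)$.
\end{proof}

Next we introduce a counter. Fix a conditional $(\theta,K)\in\Gamma$ with
$K\ne\emptyset$, and call the numbers below $2^d$ \emph{digits}. The maps
$a\mapsto2^da+\sigma$ and $P^d$ append and remove a digit, and both are linear
terms. Choose digits $\sigma,\sigma'$ such that $\theta(\sigma)\in K$ and
$\theta(\sigma')\ne\theta(\sigma)$. If $k(\Gamma)\ge2$, choose the conditional
and the digits so that $\theta(\sigma')\in K$ as well. Let $a\ct e$ be $a$
followed by $\sigma'$ and $e$ copies of $\sigma$, and put $\ct e=0\ct e$.

For a map $\psi$, let $\dec_\psi(b)$ be the case term on $b$ that returns
$P^d(b)$ in branch $\theta(\sigma)$, $\psi(P^d(b))$ in branch
$\theta(\sigma')$, and $0$ in the other branches. Then
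\begin{equation}\label{dec}
 \dec_\psi(a\ct{e+1})=a\ct e,\qquad \dec_\psi(a\ct0)=\psi(a).
\end{equation}
If $k(\Gamma)\ge2$, this term is linear for every $\psi$ in the algebra. If
$k(\Gamma)=1$, it is linear provided that $\psi$ is constant, that is, given by
a closed term.

\begin{thm}
$\B(\Gamma)_{normal}$ contains $\F_{\NC}$ if $m(\Gamma)\ge5$, contains
$\F_\LOG$ if $k(\Gamma)\ge1$, and contains $\F_{\DCFL}$ if $k(\Gamma)\ge2$.
\end{thm}
\begin{proof}
By Lemma \ref{bits} it suffices to treat relations.

Let $m(\Gamma)\ge5$, and choose a conditional and digits
$\sigma_1,\dots,\sigma_5$ that select five different branches. Let
$\pi_0,\dots,\pi_{N-1}$ be the permutations given by (F2). Start with
$\sigma_1$. In round $c$ test the current value, and in branch
$\theta(\sigma_j)$ return $\sigma_{\pi_c(j)}$. This is a closed term by Lemma
\ref{tc}. A final test tells whether the product fixes $1$.

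For the other two assertions, take a polynomial-time deterministic logspace
machine, which has a pushdown over $\{0,1\}$ in the case of $\DCFL$. We may
assume that each step is an internal step, a push, or a pop that branches on
the popped bit, and that the empty pushdown is never popped. A \emph{surface
configuration} consists of the time, the state, the head positions and the work
tape. Number these by $0,\dots,N-1$ in order of time, starting with the initial
one. Let the numbers $N$ and $N+1$ stand for acceptance and rejection. Thus
every successor of $c$ is greater than $c$. The kind of step taken at $c$ and
its successors are computable in $\F_{\TC}$ from the input and $1^c$.

Code the pushdown by a string $w$ of digits, with $\sigma$ for $1$ and
$\sigma'$ for $0$. We run a loop, starting with $\ct0$, under the following
invariant: before round $c$ the value is $w\ct e$, where the machine has
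reached the configuration $c+e$ with the pushdown $w$. Round $c$ applies
$\dec_{\psi_c}$. The map $\psi_c$ performs on $w$ the pushdown operation of
$c$, and then appends $\ct{c'-c-1}$, where $c'$ is the successor. The kind of
operation is selected by cases on closed terms. For a pop, $\psi_c$ tests the
last digit of $w$, keeps $w$ in both branches, and removes the digit. If there
is no pushdown, then $w$ is empty and $\psi_c$ is constant, so one keeping
branch suffices.

By (\ref{dec}) the invariant is preserved. After round $N-1$ we have $e=0$ in
case of acceptance and $e=1$ in case of rejection. One more test distinguishes
the two.
\end{proof}

\section{Polytime and polyspace functions belong to $\N(\Gamma)$}\label{s3}

In this section, every recursion has one recursion variable and one safe
variable. First we show that nested calls reach polynomial time with a single
test at the very end.

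\begin{thm}\label{lowP}
$\F_\PT\subseteq\N(\Gamma)_{normal}$ for every $\Gamma$.
\end{thm}
\begin{proof}
By Lemma \ref{bits}, consider a relation in $\PT$. The usual tableau
construction gives a function in $\F_{\TC}$ that maps $\vec x$ to a circuit of
the following form. Its gates are $G-1,\dots,0$. Each gate receives at most two
wires, from gates with greater numbers, and it is false iff it receives two
true wires. Gate $0$ is true iff the relation holds.

Let $o_g$ be the sum of $4^{g'}$ over all wires from $g$ to a gate $g'$. For
$j<2G$ and $\beta\in\{0,1\}$, put
\[
 c(2g+1,0)=o_g,\qquad c(1,1)=2,\qquad c(j,\beta)=0\ \text{ otherwise.}
\]
Define $\Phi_j:\mathbb N\to\{0,1\}$ by $\Phi_j(p)=0$ for $p\ge2^j$, by
$\Phi_0(0)=1$, and by
\[
 \Phi_{j+1}(\beta2^j+p)=\Phi_j(p+c(j,\beta))\qquad(p<2^j).
\]
We claim that $\Phi_{2G}(0)$ is the value of gate $0$. Unfold the definition,
starting from $\Phi_{2G}(0)$. By downward induction on $g$, the argument of
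$\Phi_{2g+2}$ is $\sum_{g'\le g}n_{g'}4^{g'}$, where $n_{g'}\le2$ counts the
true wires into $g'$ from the gates above $g$. Indeed, bit $2g+1$ of this sum
is $1$ iff $n_g=2$, that is, iff gate $g$ is false. So for $g>0$ the next two
steps remove the digit $n_g$, and add $o_g$ just when $g$ is true. For $g=0$ we
arrive at $\Phi_1(2)=0$ if the gate is false, and at $\Phi_1(n_0)=1$ if it is
true. This proves the claim.

The numbers $c(j,\beta)$ are computable in $\F_{\TC}$. Using Example
\ref{ex}.3, and suppressing $\vec x$, define
\[
 F(0;a)=S_1(a),\qquad
 F(yi;a)=P^{c_0}\bigl(F\bigl(y;S_0^{c_0}(P^{c_1}(F(y;S_0^{c_1}(a))))\bigr)\bigr),
\]
where $c_\beta=c(|y|,\beta)$. Let $W_j=\sum_p\Phi_j(p)2^p$. We show by
induction that $F(1^j;a)=2^{2^j}a+W_j$. This is clear for $j=0$. If it holds
for $j$, then
\[
 P^c(F(1^j;S_0^c(a)))=2^{2^j}a+\lfloor W_j/2^c\rfloor,
\]
and bit $p$ of $\lfloor W_j/2^c\rfloor$ is $\Phi_j(p+c)$. So $F(1^{j+1};\cdot)$
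appends first the upper half of $W_{j+1}$ and then the lower half, as required.
The value of the circuit is therefore the parity of $F(1^{2G};0)$.
\end{proof}

With one keeping branch, we store a whole configuration as the \emph{length} of
a counter. Nested recursion then lets us rewrite the binary digits of this
length, although the only available test is whether it is zero.

\begin{thm}\label{lowPS}
If $k(\Gamma)\ge1$, then $\F_{\PSP}\subseteq\N(\Gamma)_{normal}$. If
$k(\Gamma)\ge2$, then $\F^*_{\PSP}\subseteq\N(\Gamma)_{normal}$.
\end{thm}
\begin{proof}
By Lemma \ref{bits}, for the first assertion it suffices to simulate a halting
polyspace machine with one tape. We may assume that its head moves at every
step and that it has a unique accepting configuration $z_{acc}$. Code
configurations by numbers below $M=2^n$, with $n$ polynomial. Use one block of
bits for each cell, and record the state in the block of the scanned cell.

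A \emph{rule} consists of a set $I$ of bit positions and two different numbers
$\alpha,\alpha'<M$ whose nonzero bits lie in $I$. A number $z<M$ \emph{matches}
the rule if it agrees with $\alpha$ on $I$, and the rule then turns it into
$z-\alpha+\alpha'$. Note that the result no longer matches the rule. The
transitions of the machine are given by polynomially many rules, each
concerning two adjacent cells, and the list of rules is computable in
$\F_{\TC}$. A non-halting configuration matches exactly one rule, which yields
its successor. A halting configuration matches none.

By Example \ref{ex}.3, $\ct e$ is a closed term when $e$ is given in binary.
Let $D_e$ be $\dec_\psi$ for the constant map $\psi=\ct e$, and put
$\rho=D_{M-1}$. On the values $\ct0,\dots,\ct{M-1}$, the map $\rho$ subtracts
$1$ modulo $M$.

Fix a rule, and put $\delta=(\alpha'-\alpha-1)\bmod M$. Its \emph{sweep}
consists of the steps $c=0,\dots,M-1$. Step $c$ applies $D_\delta$ if $c$
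matches the rule, and applies $\rho$ otherwise.

\medskip\noindent\textbf{Claim.}
\emph{The sweep maps $\ct z$ to $\ct{z'}$, where $z'=z-\alpha+\alpha'$ if $z$
matches the rule, and $z'=z$ otherwise.}

\medskip
The maps $D_\delta$ and $\rho$ agree on nonzero counters. Hence the counter
before step $c\le z$ is $z-c$, and it is zero at step $z$. In either case of
the claim, this step sets it to $(z'-z-1)\bmod M$. We check that from then on
the counter before step $c$ is $(z'-c)\bmod M$. It can be zero again only at
step $z'$. Since $z'$ does not match the rule, that step applies $\rho$, which
preserves the formula. Taking $c=M$ proves the claim.

The sweep is definable by nested recursion. Put
\[
 R(0;a)=D_\delta(a),\qquad R(yi;a)=Q_1(Q_0(a)).
\]
Here, with $j=|y|$, the term $Q_\beta(t)$ is $R(y;t)$ if $j\notin I$ or bit $j$
of $\alpha$ is $\beta$, and it is $\rho^{2^j}(t)$ otherwise. This choice is a
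parity case on a closed term, so the definition is linear. Consider a block of
$2^j$ steps $c$ that share their bits from position $j$ upwards, and suppose
that these bits agree with $\alpha$ on $I$. By induction on $j$, the map
$R(1^j;\cdot)$ performs exactly this block. Hence $R(1^n;\cdot)$ is the sweep.

A loop over the rules now gives a map that advances a non-halting configuration
by at least one step and fixes a halting one. Apply its $M$th power to the
counter for the initial configuration. The result is $\ct z$ for the halting
configuration $z$. The machine accepts iff $\rho^{z_{acc}}(\ct z)=\ct0$, which
is one test.

For the second assertion, take a polyspace machine that writes $f(\vec x)$,
most significant bit first, and halts in a unique configuration $z_{acc}$. Each
rule now emits at most one bit. We work with values $a\ct z$, where $a$ is the
output so far. Define $\rho$ with $\psi(a)=a\ct{M-1}$. Define $D_\delta$ with
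the map $\psi$ that appends to $a$ the emitted bit, if any, and then
$\ct\delta$. These terms are linear because $k(\Gamma)\ge2$. In a sweep,
$D_\delta$ meets a zero counter once if $z$ matches the rule, and never
otherwise. So the same construction yields $f(\vec x)\ct{z_{acc}}$. Finally
apply $\rho^{z_{acc}}$ and $P^d$.
\end{proof}

\section{Functions of $\B(\Gamma)$ are computable in the small classes}\label{s4}

In this section $\C$ is one of $\TC,\NC,\LOG,\DCFL$. Any one definition uses
finitely many conditionals, so we may assume that $\Gamma$ is finite. We first
reduce the problem to one about maps of a single variable.

\begin{df}\normalfont
A \emph{$\C$-coding for $\Gamma$} is a set of words, each denoting a map
$\mathbb N\to\mathbb N$. It must contain codes for the identity, $S_0$, $S_1$
and $P$, and the following operations must belong to $\F_\C$.
\begin{itemize}
\item[(a)] From a number $c$, compute a code of the constant map $c$.
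\item[(b)] From a code of $\varphi$ and a number $a$, compute $\varphi(a)$.
\item[(c)] From a list of codes, compute a code of the composite map.
\item[(d)] Let $(\theta,K)\in\Gamma$. From codes of $\varphi_i$ for $i\in K$,
and the values of constant maps $\varphi_i$ for $i\notin K$, compute a code of
$a\mapsto\varphi_{\theta(a)}(a)$.
\end{itemize}
\end{df}

\begin{lem}\label{coding}
If there is a $\C$-coding for $\Gamma$, then $\B(\Gamma)\subseteq\F_\C$.
\end{lem}
\begin{proof}
We prove two assertions about each function and each linear term $t$, by
induction over the construction.
\begin{itemize}
\item[(i)] The value of $t$ is an $\F_\C$ function of all its variables.
\item[(ii)] For each safe variable $a$, a code of the map $a\mapsto t$ is an
$\F_\C$ function of the other variables.
\end{itemize}
For terms, (i) follows from closure under composition. If $a$ is not free in
$t$, then (ii) follows from (i) and (a). For $t=a$ and for $S_0,S_1,P$, (ii) is
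clear by (c).

Let $t=g(\vec u;t_1,\dots,t_l)$. By linearity, $a$ is free in just one $t_j$.
Compute $\vec u$ and the other $t_i$ by (i). From them obtain a code of $g$ as
a map of its $j$th safe argument, and compose it with the code for $t_j$.

Let $t$ be a case term. If $a$ is not free in $t_0$, compute $t_0$ and take the
code for the selected branch. Otherwise $a$ is free in no branch. Compute the
values of the branches outside $K$, and the codes of the branches in $K$ as
maps of the bound variable. Apply (d), and compose the result with the code for
$t_0$.

Finally let $f$ be defined by recursion on notation. The code of a step
$h_i(y',\vec x;\cdot)$ depends only on $y'$ and $\vec x$. List these codes for
all prefixes $y'i$ of the recursion argument, and compose them by (c). Applying
the result to $g(\vec x;\vec a)$ gives (i), and composing it with a code for
$g$ gives (ii).
\end{proof}

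A \emph{shift} is a map
\[
 s(a)=\lfloor a/2^p\rfloor\cdot2^q+w\qquad(0\le w<2^q),
\]
which removes $p$ bits and then appends $q$ bits. In this section it is coded
by $1^p$, $1^q$ and $w$.

\begin{lem}\label{shift}
The composite of a list of shifts is a shift, and its code is computable in
$\F_{\TC}$.
\end{lem}
\begin{proof}
Let the shifts $(p_i,q_i,w_i)$ be applied in the order $i=1,\dots,n$. Put
$H_0=0$, $L_i=H_{i-1}-p_i$, $H_i=L_i+q_i$, and $L=\min(0,L_1,\dots,L_n)$. These
are the heights, relative to the argument, to which the bit string falls and
rises. The composite has $p=-L$ and $q=H_n-L$. For $L<z\le H_n$, bit $H_n-z$ of
its constant is bit $H_i-z$ of $w_i$, where $i$ is the last index with $L_i<z$.
Since the $p_i$ and $q_i$ are given in unary, all this is expressible by
counting.
\end{proof}

\begin{thm}
If $k(\Gamma)=0$, then $\B(\Gamma)\subseteq\F_{\NC}$. If moreover
$m(\Gamma)\le4$, then $\B(\Gamma)\subseteq\F_{\TC}$.
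\end{thm}
\begin{proof}
A \emph{switch} is a map $a\mapsto c_{\theta(s(a))}$, coded by a shift $s$, a
test $\theta$ from $\Gamma$, and a constant $c_i$ for each outcome. We show
that shifts and switches form a coding. Operations (a), (b) and (d) are clearly
in $\F_{\TC}$, the last because $K=\emptyset$.

For (c), by Lemma \ref{shift} we may assume that the list contains a switch.
For each switch after the first, compose the shifts since the preceding switch
with its own shift. Apply the result to each constant of the preceding switch,
and apply the test. This gives a map from the outcomes of one test to those of
the next, which we extend to a self-map of $\{1,\dots,m(\Gamma)\}$. Let $\pi$
be the product of these maps.

The composite of the list is then the following switch. Its test is that of the
first switch, and its shift is the composite of all shifts applied before that
test. Its $i$th constant is obtained by applying the shifts at the end of the
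list to the $\pi(i)$th constant of the last switch. Everything except $\pi$ is
computed in $\F_{\TC}$, and (F2) applies to $\pi$. Now use Lemma \ref{coding}.
\end{proof}

\begin{thm}\label{upD}
$\B(\Gamma)\subseteq\F_{\DCFL}$ for every $\Gamma$. If $k(\Gamma)\le1$, then
$\B(\Gamma)\subseteq\F_\LOG$.
\end{thm}
\begin{proof}
As codes we take \emph{programs} acting on one number. A program is a list of
instructions $S_0$, $S_1$, $P$, \emph{clear} (replace the number by $0$), and
tests $(\theta,K)\in\Gamma$. Each instruction names its successor, and a test
names one for each outcome. A successor is a later instruction or the end of
the program. We require that each outcome outside $K$ leads directly to a clear
instruction.

A constant is coded by a clear instruction followed by instructions $S_i$.
Operations (c) and (d) merely join programs together, so (a), (c) and (d) are
in $\F_\LOG$. For (b), a machine holds the bits of the number on its pushdown,
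reading zeros below the bottom, and holds the instruction number on its work
tape. This takes polynomial time. So (F3) and Lemma \ref{coding} give the first
assertion.

Let $k(\Gamma)\le1$. It remains to perform (b) in logarithmic space. Prefix the
program by the code of the constant $a$. The \emph{track} of a clear
instruction is the path from it that takes the keeping outcome at every test.
The track ends at the next clear instruction, at a test with $K=\emptyset$, or
at the end of the program. It is computable in logarithmic space.

As long as a run follows the track, its number is a composite of shifts applied
to $0$. By Lemma \ref{shift}, the outcome of every test on the track is
therefore computable in logarithmic space. The run can leave the track only by
going to a clear instruction. Hence from each clear instruction of the run we
can find the next one, while storing only instruction numbers. The last track
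yields the output.
\end{proof}

Since $\BC$ is contained in $\B(\Gamma)$ for every $\Gamma$, Theorem
\ref{mainB} follows from this section and Section \ref{s2}.

\section{Functions of $\N(\Gamma)$ are polytime or polyspace computable}\label{s5}

In this last section, fix a definition of $f\in\N(\Gamma)_{normal}$ and an
input $\vec x$. ``Polynomial'' always refers to the length of $\vec x$.

An \emph{instance} is a subterm of one of the defining equations, together with
values for its normal variables. Its \emph{successors} are its immediate
subterms, with the same values. An instance $g(\vec u;\vec t\,)$ has one more
successor, its \emph{body}. This is the right-hand side of the equation for $g$
that applies to the values of $\vec u$. We consider only the instances
reachable from the \emph{root} $f(\vec x;)$.

\begin{lem}\label{inst}
The instances form an acyclic graph of polynomial size, which is computable in
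polynomial time.
\end{lem}
\begin{proof}
Normal expressions do not depend on safe values, and they are polytime
computable by Theorem \ref{upD}. Order the finitely many functions in the
definition so that each calls only itself and earlier functions.

Consider a call to $g$ from outside, with normal arguments $\vec y,\vec z$ of
polynomial length. In the recursive calls arising from it, $\vec z$ is
unchanged, and every recursion argument has the form
$\lfloor y_j/2^i\rfloor$. So there are polynomially many such calls, and each
makes a bounded number of calls to earlier functions. The size bound follows by
downward induction over the order. The graph is acyclic because recursive calls
decrease $\vec y$ lexicographically.
\end{proof}

\begin{thm}\label{upP}
If $k(\Gamma)=0$, then bit $z$ of $f(\vec x;)$ is computable in time polynomial
in $|\vec x|$ and $|z|$.
\end{thm}
\begin{proof}
The shifts may now be exponentially long. We store them as the nodes of an
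acyclic graph, in which each node is the identity, $S_0$, $S_1$, $P$, or the
composite of two earlier nodes. Let $s$ and $s'$ have the parameters $(p,q,w)$
and $(p',q',w')$. Then $s'\circ s$ removes $p+\max(p'-q,0)$ bits and appends
$q'+\max(q-p',0)$ bits. We store these two numbers in binary. Bit $z$ of
$s'(s(0))$ is bit $z$ of $w'=s'(0)$ if $z<q'$, and it is bit $z-q'+p'$ of
$w=s(0)$ otherwise. So a bit of the value of any node at $0$ is found by
following a single path, in time polynomial in $|z|$ and the size of the graph.

To each instance we assign a decision tree that computes it. A leaf is labelled
by a value $s(a)$, where $s$ is a stored shift and $a$ is $0$ or a free safe
variable. An inner node tests $\theta(s(a))$, where $a$ is a free safe
variable. We require that no variable occurs twice on a path, the leaf
included. The size of the trees is then bounded by a constant.

A tree $T'$ can be substituted for a variable $b$ in a tree $T$, provided that
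they have no variable in common. Replace each node of $T$ that uses $s(b)$ by a
copy of $T'$. At each leaf $s'(a)$ of this copy, put the replaced node with
$(s\circ s')(a)$ in place of $s(b)$, together with its subtrees. If this
produces a test on the value of a shift at $0$, evaluate the test and retain
only the selected subtree. Since $b$ occurs at most once on each path of $T$,
the requirement is preserved.

Now process each instance after its successors. For $0$ and for variables, the
tree is a leaf. For $S_0,S_1,P$, compose at the leaves. For a call, substitute
the trees of the arguments into the tree of the body, with variables renamed
apart. For a case term, form a test on a fresh variable $b$ whose subtrees are
the trees of the branches, and substitute the tree of $t_0$ for $b$. The
variable $b$ occurs in no branch because $K=\emptyset$. The other disjointness
conditions hold by linearity.

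Each instance adds a bounded number of shifts to the graph, so by Lemma
\ref{inst} the construction takes polynomial time. The root has no safe
variables. Its tree is thus a leaf $s(0)$, whose bits we can compute.
\end{proof}

With keeping branches, several exponentially long values may be in use at the
same time. We show that one pushdown still suffices: it holds one of them, and
the others are recomputed when they are needed.

\begin{thm}\label{upPS}
$\N(\Gamma)_{normal}\subseteq\F^*_{\PSP}$ for every $\Gamma$.
\end{thm}
\begin{proof}
We describe a deterministic machine with a pushdown, polynomial work space and
running time $2^{\mathrm{poly}}$, which leaves $f(\vec x;)$ on the pushdown.
This suffices. On an exponentially padded input, the machine uses logarithmic
space and polynomial time. So by (F3) any given bit of the value is computable
in polynomial space, and the $2^{\mathrm{poly}}$ bits can be output in turn.

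Let $l\ge2$ bound the number of free safe variables of any instance and the
number of safe arguments of any function in the definition. Put $\Lambda=2l+1$.
Let $\rk(t)$ be the length of the longest path from the instance $t$ in the
graph of Lemma \ref{inst}. It is bounded by a polynomial and computable in
polynomial time.

A \emph{suspension} is a pair $(t,\eta)$, where $t$ is an instance and $\eta$
assigns a suspension to each free safe variable of $t$. Its \emph{value} is the
value of $t$ when each variable $a$ has the value of $\eta(a)$. Its
\emph{weight} is
\[
 w(t,\eta)=\Lambda^{\rk(t)}+\sum_aw(\eta(a)).
\]
The pushdown is divided by markers into segments, each holding the bits of a
number. We define two procedures, whose calls are managed on the work tape.
Each of them replaces the top segment by the value of $t$ and leaves the lower
segments unchanged.

$\mathrm{Force}(t,\eta)$ takes a suspension. In $\mathrm{Run}(t,\eta)$, at most
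one free variable of $t$ is \emph{live}, which means that its value is in the
top segment. The others are assigned suspensions by $\eta$. Below, $\eta$ is
always restricted to the relevant variables.

\medskip\noindent
$\mathrm{Force}(t,\eta)$. If $t$ is closed, run $t$ with no live variable.
Otherwise choose a variable $a$ for which $\eta(a)$ has the greatest weight.
Force $\eta(a)$, and then run $t$ with $a$ live.

\medskip\noindent
$\mathrm{Run}(t,\eta)$.
\begin{enumerate}
\item If $t$ is the live variable, return. If it is another variable, force its
suspension. If it is $0$, empty the top segment.
\item If $t$ is $S_i(t')$ or $P(t')$, run $t'$ and then apply the operation.
\item Let $t=g(\vec u;\vec t\,)$. If the live variable occurs in some $t_j$, run
$t_j$ and declare the $j$th safe parameter of $g$ live. Assign the suspension
$(t_i,\eta)$ to the $i$th parameter, for every parameter that is not live. Then
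run the body.
\item Let $t$ be a case term. If the live variable occurs in $t_0$, run $t_0$
and read the outcome $i$ from the last bits of the top segment. Then run $t_i$
with the bound variable live. Otherwise open a new segment, run $t_0$ in it,
read the outcome $i$, and erase the segment. Then run $t_i$ with the suspension
$(t_0,\eta)$ assigned to the bound variable.
\end{enumerate}
By linearity, the live variable never occurs in a suspended term, and the old
live value is never needed after it has been overwritten. So the procedures are
correct if they terminate. The machine forces the root.

It remains to bound the depth of the calls. The \emph{load} of a call of Run is
the total weight of the suspensions assigned to the variables of its term. When
$\mathrm{Run}(t,\eta)$ calls Run directly, the rank decreases, and at most $l$
new suspensions are formed from instances of rank less than $\rk(t)$. By
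linearity, each old suspension is passed on at most once. Hence the load
increases by at most $l\Lambda^{\rk(t)-1}$. A chain of directly nested calls of
Run that starts at $t$ thus has length at most $\rk(t)+1$. Along it, the load
increases by at most
\[
 l\sum_{r<\rk(t)}\Lambda^r\le\tfrac12\Lambda^{\rk(t)}.
\]

Now consider a call $\mathrm{Force}(t,\eta)$ of weight
$w=\Lambda^{\rk(t)}+W$. Since the heaviest of at most $l$ variables becomes
live, the chain of calls of Run that it starts has initial load at most
$(1-1/l)W$. Any suspension forced from this chain therefore has weight at most
\[
 (1-1/l)W+\tfrac12\Lambda^{\rk(t)}\le(1-1/l)w.
\]
A suspension forced directly by Force also has weight less than $w$. The weight
of the root is $2^{\mathrm{poly}}$, and all weights are at least $1$. It
follows that only polynomially many chains are active at any time, and hence
only polynomially many calls of Run.

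A suspension other than the root is a tree of pairs formed by active calls of
Run. Each call forms at most $l$ pairs, and no pair occurs twice in the tree.
So suspensions have polynomial size, and their weights are computable in
polynomial time. A direct call from Force to Force passes to a proper subtree,
so sequences of such calls also have polynomial length.

Thus the calls are nested to polynomial depth, and each needs polynomial work
space. Each call makes at most two further calls, so there are
$2^{\mathrm{poly}}$ calls in all. Each takes polynomial time apart from
erasures, which we charge to the earlier pushes. This completes the proof.
\end{proof}

Theorems \ref{lowP}, \ref{lowPS}, \ref{upP} and \ref{upPS} together prove
Theorem \ref{mainN}.

\end{document}
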